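\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\gr}{\operatorname{gr}_\hbar}
\newcommand{\fRHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\fExt}{\mathcal{E}xt}
\newcommand{\Rg}{\mathrm{R}\Gamma}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Du}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{\mathrm{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
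\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Codimension three on Poisson manifolds]{The codimension-three conjecture for DQ-modules on Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the extension theorem of Frisch--Guenot and Siu holds for coherent modules over an arbitrary DQ-algebroid. This proves, under weaker hypotheses, the two conjectures of Schapira which generalize the codimension-three conjecture to all Poisson manifolds. When $\hbar$ is inverted, we replace the existence of a global lattice by a condition which is locally necessary and sufficient. This condition is not automatic: in every codimension $\geq 3$ we construct a holonomic DQ-module which does not extend across a point of a smooth Lagrangian.
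\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed analytic subset of a complex manifold $X$ and let $j\colon X\setminus Y\to X$ be the inclusion. The problem of deciding which coherent sheaves on $X\setminus Y$ can be continued across $Y$ was raised by Serre \cite{Serre}. Its solution is expressed by a Hartogs property of sections.

\begin{defi}
Let $d\geq0$. A sheaf $\cF$ on a complex manifold is \emph{$d$-pure} if $\cF(U)\to\cF(U\setminus Z)$ is injective for every open set $U$ and every closed analytic $Z\subset U$ with $\codim Z\geq d+1$. It is \emph{$d$-normal} if, in addition, this map is bijective whenever $\codim Z\geq d+2$.
\end{defi}

Reflexive sheaves are $0$-normal. The support of a $d$-normal sheaf may have components of any codimension $\leq d$.

\begin{thm}[Frisch--Guenot, Siu, Trautmann \cite{FG,Siu,T}]\label{thm:FGS}
If $\codim Y\geq d+3$ and $\cF$ is a $d$-normal coherent $\cO_{X\setminus Y}$-module, then $j_*\cF$ is coherent.
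\end{thm}

The microlocal counterpart of this theorem is Kashiwara's codimension-three conjecture. Kashiwara and Vilonen \cite{KV} proved it for holonomic microdifferential modules with a lattice. Their key step was to establish Theorem \ref{thm:FGS} for reflexive $\cO_X[[\hbar]]$-modules. Building on that step, Petit treated deformation quantization modules (DQ-modules, see \cite{KS}) on symplectic manifolds.

\begin{thm}[{\cite[Theorem 1.4]{P}}]\label{thm:petit}
Let $\cA_X$ be a DQ-algebroid whose Poisson structure is symplectic, let $\Lambda\subset X$ be a closed Lagrangian analytic subset, and suppose $Y\subset\Lambda$ and $\codim_\Lambda Y\geq3$. A holonomic $\cA_X^{loc}$-module on $X\setminus Y$ which is supported in $\Lambda\setminus Y$ and has a lattice on $X\setminus Y$ admits a unique holonomic extension to $X$.
\end{thm}

The formal microdifferential case is recovered from this statement in \cite{P2}. More recently, Maulik, Shen and Yin \cite{MSY} extended quantizations of sheaves on Lagrangians across codimension three, under a Cohen--Macaulay hypothesis.

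Theorem \ref{thm:petit} leaves two questions open. The first is whether the Poisson structure has to be symplectic. Schapira conjectured that it does not \cite[\S7]{P}. The method of \cite{KV,P} is not available here, because it reduces the problem to a commutative one by means of a Lagrangian projection. The second is whether the lattice is needed. We answer both questions.

In the next four statements, $X$ is a complex manifold endowed with an \emph{arbitrary} DQ-algebroid $\cA_X$. Codimensions without a subscript are taken in $X$.

\begin{thm}\label{thm:main}
If $\codim Y\geq d+3$ and $\cM$ is a $d$-normal coherent $\cA_X|_{X\setminus Y}$-module, then $j_*\cM$ is a coherent $\cA_X$-module.
\end{thm}

No assumption is made on the $\hbar$-torsion of $\cM$, and Theorem \ref{thm:FGS} is the case $\hbar\cM=0$. A coherent $\cA_X^{loc}$-module is called \emph{good} if it has a lattice on each relatively compact open subset of its domain.

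\begin{thm}\label{thm:loc}
Let $Y\subset Z$ be closed analytic subsets of $X$ with $\codim Y\geq d+3$ and $\codim Z\geq d+2$. Let $\cM$ be a $d$-normal coherent $\cA_X^{loc}|_{X\setminus Y}$-module whose restriction to $X\setminus Z$ is good. Then $j_*\cM$ is a good coherent $\cA_X^{loc}$-module.
\end{thm}

\begin{cor}\label{cor:main}
Assume $\codim Y\geq d+3$.
\begin{enumerate}[\rm(i)]
\item Let $\cM$ be a coherent $\cA_X|_{X\setminus Y}$-module which is $d$-reflexive: it has no $\hbar$-torsion, $\fExt^q(\cM,\cA_X)=0$ for $q<d$, and $\cM\simeq\fExt^d(\fExt^d(\cM,\cA_X),\cA_X)$. Then $j_*\cM$ is coherent.
\item Let $\cM$ be a good $\cA^{loc}_X|_{X\setminus Y}$-module with $\fExt^q(\cM,\cA_X^{loc})=0$ for $q>d$. Then $j_*\cM$ is coherent.
\item Let $X,\Lambda,Y$ be as in Theorem \ref{thm:petit}. A holonomic module on $X\setminus Y$ supported in $\Lambda\setminus Y$ has a holonomic extension to $X$ if and only if every point of $Y$ has a neighbourhood $U$ such that the module is good on $U\setminus Z$, for some closed analytic set $Z\subset\Lambda\cap U$ containing $Y\cap U$ with $\codim_\Lambda Z\geq2$. Restriction from $X$ to $X\setminus Y$ is an equivalence between the categories of good holonomic modules supported in $\Lambda$.
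\end{enumerate}
\end{cor}

Part (i) is Schapira's first conjecture \cite[Conjecture 7.2]{P}. Part (ii) contains the second one \cite[Conjecture 7.3]{P}, which also assumes a global lattice and the vanishing of $\fExt^q$ for $q<d$. Along the way we generalize the submodule theorems of \cite{KV} and \cite[Theorem 1.5]{P}.

\begin{thm}\label{thm:sub}
Assume $\codim Y\geq d+2$. Let $\cM$ be a coherent module over $\cA_X$ or over $\cA_X^{loc}$, and let $\varphi\colon\cM|_{X\setminus Y}\to\cQ$ be a morphism to a $d$-pure coherent module. Then the kernel and the image of $\cM\to j_*\cQ$ are coherent.
\end{thm}

Finally, Theorem \ref{thm:petit} becomes false if the lattice is simply omitted.

\begin{thm}\label{thm:counter}
Let $n\geq3$ and endow $X=T^*\C^n$ with its standard star-algebra. Let $\Lambda$ be the zero section and $Y=\{0\}$. There is a holonomic $\cA_X^{loc}|_{X\setminus Y}$-module $\cM$ with support $\Lambda\setminus Y$ such that the stalk $(j_*\cM)_0$ is zero. In particular, $\cM$ has no coherent extension to any neighbourhood of $0$.
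\end{thm}

Here is an outline of the proof of Theorem \ref{thm:main}. Modules killed by a power of $\hbar$ are not $\cO_X$-modules, so Theorem \ref{thm:FGS} does not apply to them. We treat them by showing that the obstruction to continuing an extension class takes its values in a coherent sheaf. For $\cM$ without $\hbar$-torsion, suitably enlarged, this gives a coherent extension of $\cM/\hbar\cM$, but only up to an error in codimension $d+3$. Such an error does not affect the dual complex of $\cM/\hbar\cM$ in degrees $\leq d+1$. A Mittag-Leffler argument then extends the dual complex of $\cM$ in degrees $\leq d$, and $\cM$ is recovered by biduality. The extension theorems of \cite{KV,P} are not used, although the idea of deducing the formal statement from Theorem \ref{thm:FGS} comes from \cite{KV}.

Section 2 collects the facts on DQ-modules that we need. Section 3 contains a coherence criterion, and Section 4 constructs $d$-normal hulls by duality. Section 5 gathers some results of analytic geometry. The extension theorems are proved in Section 6 and the counterexample is constructed in Section 7.

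\section{DQ-modules}

\subsection{Coherent modules}
We write $\cA$ for $\cA_X$ and $d_X$ for the dimension of $X$. In local arguments we identify $\cA$ with a star-algebra $(\cO_X[[\hbar]],\star)$. We set $\cA_k=\cA/\hbar^k\cA$, so that $\cA_1=\cO_X$, and $\cM^{loc}=\cM[\hbar^{-1}]$. A \emph{lattice} of a coherent $\cA^{loc}$-module is a coherent $\cA$-submodule which generates it. Everything below applies equally to right modules. We use the following results of \cite[\S\S1.2--1.6 and Lemma 2.3.13]{KS}.

\begin{enumerate}
\item[(A1)] The sheaf $\cA$ is Noetherian. In particular, increasing sequences of coherent submodules of a coherent module are locally stationary. An $\cO_X$-module is coherent over $\cO_X$ if and only if it is coherent over $\cA$. A coherent module satisfies $\cM\simeq\varprojlim\cM/\hbar^k\cM$, so $\Supp\cM=\Supp(\cM/\hbar\cM)$ is analytic.
\item[(A2)] If $(\cM_k)_{k\geq1}$ is a projective system of coherent modules with $\cM_{k+1}/\hbar^k\cM_{k+1}\xrightarrow{\sim}\cM_k$, then $\cM=\varprojlim\cM_k$ is coherent and $\cM/\hbar^k\cM\simeq\cM_k$.
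\item[(A3)] Coherent modules locally have finite free resolutions of bounded length. Hence $\Du=\fRHom_\cA(\cdot,\cA)$ exchanges left and right objects of $\Der^b_{\mathrm{coh}}$, and $\Du\Du\simeq\mathrm{id}$.
\item[(A4)] A complex $\cC$ is \emph{cohomologically complete} if $\fRHom_{\C[[\hbar]]}(\C((\hbar)),\cC)=0$. Such complexes form a triangulated subcategory which contains $\Der^b_{\mathrm{coh}}(\cA)$ and is stable under direct images.
\item[(A5)] A locally finitely generated $\cA$-submodule of a coherent $\cA^{loc}$-module is coherent. In particular, lattices exist locally.
\end{enumerate}

For $\cM$ coherent we write $\codim\cM=\codim\Supp\cM$. We denote by $\tor_k\cM$ the kernel of $\hbar^k$ on $\cM$ and set $\tor\cM=\bigcup_k\tor_k\cM$. By (A1), $\tor\cM$ is coherent and is locally killed by a power of $\hbar$. For a complex $\cC$ we set $\cC_k=\cA_k\otimes^{\mathrm L}_\cA\cC$, which is a cone of $\hbar^k\colon\cC\to\cC$, and $\gr\cC=\cC_1$.

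\begin{lemma}\label{lem:cc}
Let $\cC\in\Der^+(\cA)$ be cohomologically complete, with $\gr\cC\in\Der^{\geq a}$. Then $\cC\in\Der^{\geq a}$ and $\cH^a\cC\simeq\varprojlim\cH^a\cC_k$.
\end{lemma}

\begin{proof}
All the $\cC_k$ lie in $\Der^{\geq a}$. For each open set $U$, completeness gives $\Rg(U;\cC)\simeq\mathrm R\varprojlim\Rg(U;\cC_k)$. Hence $H^q(U;\cC)$ vanishes for $q<a$ and equals $\varprojlim\Gamma(U;\cH^a\cC_k)$ for $q=a$.
\end{proof}

\subsection{Thin sets}
We shall meet analytic subsets of $X\setminus Y$ which are too small for the Remmert--Stein theorem to apply.

\begin{defi}
A closed set $W\subset X$ is \emph{$p$-thin} if it contains a closed analytic subset $W_0$ of $X$ of codimension $\geq p$ such that $W\setminus W_0$ is analytic of codimension $\geq p$ in $X\setminus W_0$.
\end{defi}

If $W$ is $p$-thin, then
\begin{equation}\label{eq:depth}
\Rg_W\cO_X,\quad\Rg_W\cA_k,\quad\Rg_W\cA\quad\text{belong to }\Der^{\geq p}.
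\end{equation}
For $\cO_X$, apply Scheja's vanishing theorem \cite{Sch} to $W_0$ and to $W\setminus W_0$. The case of $\cA_k$ follows by induction on $k$, and that of $\cA$ from (A4) and Lemma \ref{lem:cc}.

The following formal properties will be used freely. A $d$-normal sheaf is the direct image of its restriction to the complement of any $(d+2)$-thin set. Subsheaves and extensions of $d$-pure sheaves are $d$-pure. The kernel of a morphism of $d$-normal sheaves is $d$-normal. Direct images by open embeddings preserve both properties.

\subsection{Duality}
We say that a coherent module has \emph{type $0$} if $\tor\cM=0$, and \emph{type $1$} if $\tor\cM=\cM$. For $e\in\{0,1\}$ we set $\Du_e(\cdot)=\Du(\cdot)[e]$, so that $\Du_e\Du_e\simeq\mathrm{id}$.

\begin{lemma}\label{lem:ext}
Let $\cM$ be a coherent module of type $e$. Then
\begin{enumerate}[\rm(a)]
\item $\cH^q\Du_e\cM=0$ for $q<\codim\cM$;
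\item $\codim\cH^q\Du_e\cM\geq q$ for all $q$;
\item $\Rg_W\Du_e\cM\in\Der^{\geq p}$ for every $p$-thin set $W$.
\end{enumerate}
Moreover, {\rm(a)} and {\rm(c)} hold with $e=0$ for every coherent module.
\end{lemma}

\begin{proof}
For a coherent $\cO_X$-module $\cF$, the complex $\fRHom_{\cO_X}(\cF,\cO_X)$ has these three properties: the first two are classical and the third follows from \eqref{eq:depth}. This complex is $\Du_1\cF$, because $\Du\cO_X\simeq\cO_X[-1]$. A module of type $1$ is locally a finite successive extension of coherent $\cO_X$-modules, which settles the case $e=1$.

If $e=0$, then $\gr\Du\cM\simeq\fRHom_{\cO_X}(\cM/\hbar\cM,\cO_X)$. Thus $\cH^q\Du\cM/\hbar\cH^q\Du\cM$ embeds in $\fExt^q_{\cO_X}(\cM/\hbar\cM,\cO_X)$, and (a), (b) follow from (A1). Part (c) follows from \eqref{eq:depth}. For the last assertion, use the exact sequence $0\to\tor\cM\to\cM\to\cM/\tor\cM\to0$.
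\end{proof}

\section{A coherence criterion}

The next proposition is a version of \cite[Theorem 1.6.4]{KS} in which coherence is assumed only in a range of degrees. Its first step is a Mittag-Leffler argument of the kind used by Grothendieck in \cite[Exp.~IX]{SGA2}.

\begin{prop}\label{prop:crit}
Let $\cC\in\Der^+(\cA)$ be cohomologically complete. If $\cH^q\gr\cC$ is coherent for $q\leq d+1$, then $\cH^q\cC$ is coherent for $q\leq d$.
\end{prop}

\begin{proof}
We use descending induction on an integer $a$ such that $\gr\cC\in\Der^{\geq a}$. If $a>d$, Lemma \ref{lem:cc} gives the result. Assume $a\leq d$.

\smallskip
\noindent(i) \emph{The module $\cH^a\cC$ is coherent.} Put $\cE_k=\cH^a\cC_k$. The sequences $0\to\cA_l\xrightarrow{\hbar^k}\cA_{k+l}\to\cA_k\to0$ give exact sequences
\[
0\to\cE_l\xrightarrow{\iota}\cE_{k+l}\to\cE_k,\qquad
0\to\cE_1\to\cE_{k+1}\to\cE_k\xrightarrow{\delta_k}\cH^{a+1}\gr\cC,
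\]
and $\delta_{k+l}\circ\iota=\delta_l$. Since $\cE_1$ and $\cH^{a+1}\gr\cC$ are coherent, so are all the $\cE_k$. The images of the $\delta_k$ form an increasing sequence of coherent submodules. After shrinking $X$, we may assume that they are equal for $k\geq c$, for some $c\geq1$.

Let $\cE'_k$ be the image of $\cE_{k+c}\to\cE_k$. For a germ $s$ of $\cE_{k+c}$, choose a germ $s'$ of $\cE_c$ with $\delta_{k+c}(s)=\delta_c(s')$. Then $s-\iota(s')$ lifts to $\cE_{k+c+1}$ and has the same image as $s$ in $\cE_k$. Hence $\cE'_{k+1}\to\cE'_k$ is onto.

Its kernel is $\hbar^k\cE'_{k+1}$. Indeed, a germ of $\cE_{k+1+c}$ with image zero in $\cE_k$ comes from $\cE_{1+c}$. Its image in $\cE_{k+1}$ is therefore $\iota(s_1)$ with $s_1\in\cE'_1$. If $s_2\in\cE'_{k+1}$ lifts $s_1$, then $\iota(s_1)=\hbar^ks_2$. By Lemma \ref{lem:cc} and (A2), $\cH^a\cC=\varprojlim\cE_k=\varprojlim\cE'_k$ is coherent, and its image in $\cE_k$ is $\cE'_k$.

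\smallskip
\noindent(ii) \emph{The module $\cT=\tor\cH^{a+1}\cC$ is coherent.} The triangle $\cC\xrightarrow{\hbar^k}\cC\to\cC_k$ identifies $\tor_k\cH^{a+1}\cC$ with $\cE_k/\cE'_k$, and $\iota$ induces the inclusions between these submodules. For $k>c$, the sheaves $\cE_k$ and $\cE'_k$ have the same image in $\cE_{k-c}$, so $\cE_k=\cE'_k+\iota(\cE_c)$. Hence $\cT\simeq\cE_c/\cE'_c$.

\smallskip
\noindent(iii) Let $\cC'$ be a cone of $\cT[-a-1]\to\tau^{\geq a+1}\cC$. There is a distinguished triangle $\cC''\to\cC\to\cC'$ in which $\cC''$ has coherent cohomology, concentrated in degrees $a$ and $a+1$. So $\cC'$ is cohomologically complete. As $\gr\cC''$ has coherent cohomology and $\cH^{d+2}\gr\cC''=0$, the sheaves $\cH^q\gr\cC'$ are coherent for $q\leq d+1$. Finally, $\cC'\in\Der^{\geq a+1}$ and $\cH^{a+1}\cC'$ has no $\hbar$-torsion, so $\gr\cC'\in\Der^{\geq a+1}$. The induction hypothesis applies to $\cC'$. Since $\cH^{a+1}\cC'=\cH^{a+1}\cC/\cT$ and $\cH^q\cC'=\cH^q\cC$ for $q>a+1$, the result follows.
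\end{proof}

\section{A duality result}

We now attach a $d$-normal module to any coherent module of type $0$ or $1$. It plays the role of Siu's absolute gap-sheaf. For $\cM$ of type $e$, set
\begin{equation}\label{eq:hull}
\cL=\tau^{\leq d}\Du_e\cM,\qquad\cK=\Du_e\cL,\qquad\cM^\natural=\cH^0\cK.
\end{equation}
Biduality gives a morphism $\beta\colon\cM\to\cM^\natural$ of coherent modules.

\begin{defi}
A coherent $\cA$-module $\cM$ is \emph{strict} if it is $d$-normal, it has no $\hbar$-torsion, and $\cM/\hbar\cM$ is $d$-pure.
\end{defi}

\begin{prop}\label{prop:hull}
Let $\cM$ be a coherent module of type $e$.
\begin{enumerate}[\rm(i)]
\item The module $\cM^\natural$ is $d$-normal. If $W$ is $(d+3)$-thin, then $\cH^2_W(\cM^\natural)$ is a submodule of a coherent module.
\item The morphism $\beta$ is an isomorphism outside an analytic set of codimension $\geq d+1$. In particular, it is injective if $\cM$ is $d$-pure.
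\item If $e=1$, then $\codim\Coker\beta\geq d+2$, and $\hbar^k\cM=0$ implies $\hbar^k\cM^\natural=0$.
\item If $e=0$, then $\codim(\Coker\beta)^{loc}\geq d+2$, the module $\cM^\natural$ is strict, and the modules $\cH^0\cK_k$ are $d$-normal.
\item If $\cM$ is strict, or $d$-normal of type $1$, then $\beta$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\cE^q=\cH^q\Du_e\cM$ and $\cK'=\Du_e\tau^{>d}\Du_e\cM$. There is a distinguished triangle $\cK'\to\cM\to\cK$. The complexes $\cK$ and $\cK'$ are successive extensions of the $(\Du_e\cE^q)[q]$, for $q\leq d$ and for $q>d$ respectively. We have $\codim\cE^q\geq q$, and $\cE^q$ has type $1$ if $e=1$. Lemma \ref{lem:ext} therefore gives $\cK'\in\Der^{\geq0}$ and, on every open subset of $X$,
\begin{equation}\label{eq:K}
\cK\in\Der^{\geq0},\qquad\Rg_W\cK\in\Der^{\geq p-d}\quad\text{for every $p$-thin set $W$}.
\end{equation}
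In particular $\Coker\beta\simeq\cH^1\cK'$.

(i) The triangle $\cH^0\cK\to\cK\to\tau^{\geq1}\cK$ gives $\cH^0_W(\cH^0\cK)=\cH^0_W(\cK)$ and an exact sequence
\[
0\to\cH^1_W(\cH^0\cK)\to\cH^1_W(\cK)\to\cH^0_W(\cH^1\cK)\to\cH^2_W(\cH^0\cK)\to\cH^2_W(\cK).
\]
The cases $p=d+1$ and $p=d+2$ of \eqref{eq:K} show that $\cH^0\cK$ is $d$-normal. The case $p=d+3$ gives $\cH^2_W(\cH^0\cK)\simeq\cH^0_W(\cH^1\cK)\subset\cH^1\cK$.

(ii) The complex $\cK'$ is supported in $\bigcup_{q>d}\Supp\cE^q$.

(iii) The support of $\cH^1\cK'$ lies in the union of the supports of the $\cH^{q+1}\Du_1\cE^q$ with $q>d$. These have codimension $\geq d+2$ by Lemma \ref{lem:ext}(b). The last assertion holds because the construction is $\C[[\hbar]]$-linear.

(iv) The bound is obtained as in (iii), since $(\Du\cE^q)^{loc}\simeq(\Du(\cE^q/\tor\cE^q))^{loc}$. By (ii), $\tor\cM^\natural$ is supported in codimension $\geq d+1$, so it vanishes by (i). Hence $\cK_k\in\Der^{\geq0}$. Moreover, $\Rg_W\cK_k\simeq\fRHom_\cA(\cL,\Rg_W\cA_k)$ lies in $\Der^{\geq p-d}$ if $W$ is $p$-thin. Thus $\cK_k$ satisfies \eqref{eq:K}, and the proof of (i) shows that $\cH^0\cK_k$ is $d$-normal. The subsheaf $\cM^\natural/\hbar\cM^\natural$ of $\cH^0\cK_1$ is then $d$-pure.

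(v) The morphism $\beta$ is an injection between $d$-normal sheaves, so it suffices to see that $\codim\Coker\beta\geq d+2$. For $e=1$ this is (iii). If $\cM$ is strict, the snake lemma embeds $\tor_1\Coker\beta$ in the $d$-pure sheaf $\cM/\hbar\cM$. So $\Coker\beta$ has no $\hbar$-torsion by (ii), and (iv) applies.
\end{proof}

\begin{cor}\label{cor:thin}
Let $\cM$ be a coherent module on $X\setminus Y$ which is strict, or $d$-normal of type $1$. Suppose that some coherent module $\cP$ on $X$ is isomorphic to $\cM$ outside a $(d+2)$-thin set $W\supset Y$. Then $j_*\cM$ is coherent.
\end{cor}

\begin{proof}
Replacing $\cP$ by $\cP/\tor\cP$ or by $\tor\cP$, we may assume that it has the same type as $\cM$. Then $\cP^\natural\simeq\cM^\natural\simeq\cM$ outside $W$. Both $\cP^\natural$ and $j_*\cM$ are $d$-normal, so they are isomorphic.
\end{proof}

\section{Geometric preliminaries}

We need two forms of the extension theorem for analytic subsheaves. See \cite{ST1}, \cite{ST2} and \cite[Ch.~4]{SiuT}, where $d$-purity of the quotient is phrased in terms of relative gap-sheaves. Part (ii) is used only in Proposition \ref{prop:good}.

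\begin{thm}[Siu--Trautmann]\label{thm:ST}
\begin{enumerate}[\rm(i)]
\item Assume $\codim Y\geq d+2$. Let $\cG$ be a coherent $\cO_X$-module and $\cG|_{X\setminus Y}\to\cQ$ a morphism to a $d$-pure coherent $\cO_{X\setminus Y}$-module. Then the kernel of $\cG\to j_*\cQ$ is coherent.
\item Let $B_0$ be a non-empty open subset of a domain $B\subset\C^m$. Let $P\subset\C^{d+1}$ be the unit polydisc and $P_r$ the closed polydisc of radius $r<1$. Set
\[
\Omega=B\times P,\qquad\Omega_0=(B_0\times P)\cup(B\times(P\setminus P_r)).
\]
If $\cG$ is a coherent $\cO_\Omega$-module, every coherent submodule of $\cG|_{\Omega_0}$ with $d$-pure quotient extends to a coherent submodule of $\cG$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:finite}
Let $\pi\colon\Omega'\to\Omega$ be a finite map from a manifold of the same dimension. Then (ii) also holds for the pair $\pi^{-1}(\Omega_0)\subset\Omega'$. Indeed, $\pi_*$ is exact and preserves coherence and $d$-purity. Given a submodule $\cF$, extend $\pi_*\cF$ to $\cF'\subset\pi_*\cG$ and take the image of $\pi^*\cF'\to\cG$. This image extends $\cF$, because $\pi^*\pi_*\cF\to\cF$ is onto.
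\end{rem}

The next lemma turns bounds which are local on $X\setminus Y$ into bounds which are local on $X$.

\begin{lemma}\label{lem:unif}
Assume $\codim Y>p$. After replacing $X$ by a small neighbourhood of any given point, the following hold.
\begin{enumerate}[\rm(i)]
\item Let $(Z_k)$ be a decreasing sequence of closed analytic subsets of $X\setminus Y$ whose intersection has codimension $>p$. Then $\codim Z_k>p$ for large $k$.
\item Let $\cQ$ be a coherent $\cO_{X\setminus Y}$-module with $\codim\cQ\geq p$. There is a coherent ideal $\cJ\subset\cO_X$ with $\codim(\cO_X/\cJ)\geq p$ and $\codim\cJ\cQ>p$.
\item Let $\cM$ be a $p$-pure coherent $\cA$-module on $X\setminus Y$. Then $\hbar^k\tor\cM=0$ for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z'_k$ be the union of the irreducible components of $Z_k$ of codimension $\leq p$. By the Remmert--Stein theorem, the closures of the $Z'_k$ in $X$ are analytic. They decrease, so they are stationary near the given point. There, for large $k$, the set $Z'_k$ lies in $\bigcap_lZ_l$, and hence it is empty.

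(ii) Let $\cI$ be the ideal of the closure of the union of the components of $\Supp\cQ$ of codimension $p$. By the Nullstellensatz, $\bigcap_k\Supp(\cI^k\cQ)$ lies in the union of the other components. Apply (i) and take $\cJ=\cI^k$.

(iii) Apply (i) to the supports of the $\hbar^k\tor\cM$, whose intersection is empty, and use $p$-purity.
\end{proof}

We call an analytic set \emph{large} if it has codimension $\leq d$ at each of its points; the empty set is allowed. The support of a $d$-pure coherent module is large.

\begin{lemma}\label{lem:max}
Let $Z\subset X$ be a closed analytic subset of codimension $>d$, where $d<d_X$, and let $K\subset X$ be compact. There is a compact set $K'\subset X\setminus Z$ such that every large closed analytic subset of $X$ which meets $K$ also meets $K'$.
\end{lemma}

\begin{proof}
Around a point of $K$, choose coordinates $(z',z'')\in\C^{d+1}\times\C^{d_X-d-1}$ such that $Z\cap\{z''=0\}\subset\{0\}$. Choose closed balls $B',B''$ centred at $0$ such that $\partial B'\times B''$ misses $Z$. Suppose that a large set $T$ contains an interior point $(z',z'')$ of $B'\times B''$. The slice of $T$ over $z''$ has positive dimension at this point. Compact analytic subsets of an open ball are finite, so the slice meets $\partial B'\times\{z''\}$. Cover $K$ by the interiors of finitely many products $B'\times B''$, and let $K'$ be the union of the sets $\partial B'\times B''$.
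\end{proof}

\section{The codimension-three conjecture}

In Subsections \ref{ss:sub} and \ref{ss:main} the statements are local, and we shrink $X$ around a point $y\in Y$ without further notice.

\subsection{Proof of Theorem \ref{thm:sub}}\label{ss:sub}
It suffices to treat the kernel, and we may always replace $\cM$ by a free module mapping onto it. If $\cM=(\cA^{loc})^r$, the kernel is the localization of the kernel of $\cA^r\to j_*\varphi(\cA^r)$, and $\varphi(\cA^r)$ is coherent by (A5). So we work over $\cA$.

Let $0\to\cQ'\to\cQ\to\cQ''\to0$ be exact. If the theorem holds for all morphisms with target $\cQ'$ or $\cQ''$, it holds for $\cQ$, because the kernel of $\cM\to j_*\cQ''$ is then coherent and maps to $j_*\cQ'$. By Lemma \ref{lem:unif}(iii), there is a finite filtration
\[
0\subset\tor_1\cQ\subset\dots\subset\tor_k\cQ=\tor\cQ\subset\cQ.
\]
Each graded piece embeds in $\cQ$ by a power of $\hbar$, so it is $d$-pure. The first $k$ pieces are $\cO_{X\setminus Y}$-modules, and for them Theorem \ref{thm:ST}(i) applies with $\cG=\cM/\hbar\cM$. We are left with the case where $\cQ$ has no $\hbar$-torsion, $\cM=\cA^r$ and $\varphi$ is onto. Put $\cN=\cQ^\natural\supset\cQ$. The sheaf $\cF=\cN/\hbar\cN$ is $d$-pure.

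\subsubsection{The sheaf $j_*\cF$ embeds in a coherent $\cO_X$-module}
Let $\cF_0$ be the image of $\cO_X^r\to j_*\cF$. It is coherent by Theorem \ref{thm:ST}(i). On $X\setminus Y$, the module $\cF/\cF_0$ is a quotient of $\cN/\cQ$, so it has codimension $\geq d+1$. Lemma \ref{lem:unif}(ii) with $p=d+1$ gives holomorphic functions $f_1,\dots,f_s$ on $X$ with the following properties. Their common zero set has codimension $\geq d+1$, and $f_i\cF\subset\cF_0$ outside an analytic subset of $X\setminus Y$ of codimension $\geq d+2$.

The coherent $\cO_X$-module $\cG=(\cF_0^\natural)^s$ is $d$-normal, so $(f_1,\dots,f_s)$ defines a morphism $\cF\to\cG$ on all of $X\setminus Y$. It is injective outside a set of codimension $\geq d+1$, hence injective. Thus $j_*\cF\subset j_*j^{-1}\cG=\cG$.

\subsubsection{Proof of the coherence}
Let $K$ be a closed polydisc centred at $y$, with interior $U$. The ring $R=\Gamma(K;\cO_X)$ is Noetherian by Frisch's theorem \cite{F}. By Theorems A and B, $\Gamma(K;\cdot)$ is an exact equivalence from coherent sheaves defined near $K$ to finitely generated $R$-modules, with inverse $\cO_X\otimes_R\cdot$. Set
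\[
A=\varprojlim_k\Gamma(K;\cA_k)=(R[[\hbar]],\star),\qquad
N=\varprojlim_k\Gamma(K;j_*(\cN/\hbar^k\cN)).
\]
The ring $A$ is $\hbar$-adically complete and $A/\hbar A=R$, so $A$ is Noetherian. The $A$-module $N$ is $\hbar$-adically separated. Since $\cN$ has no $\hbar$-torsion, there is an exact sequence
\[
0\to N\xrightarrow{\hbar}N\to\Gamma(K;j_*\cF).
\]
So $N/\hbar N\subset\Gamma(K;\cG)$ is finitely generated over $R$, and $N$ is finitely generated over $A$. Therefore $\cP=\cA|_U\otimes_AN$ is coherent. Moreover, $\cP/\hbar\cP=\cO_U\otimes_RN/\hbar N$ injects into $\cG|_U$.

By (A1), elements of $N$ define sections of $\cN$ on $U\setminus Y$. This gives a morphism $\theta\colon\cP|_{U\setminus Y}\to\cN$, which is injective modulo $\hbar$ by what precedes. As $\cN$ has no $\hbar$-torsion, $\ker\theta=\hbar\ker\theta$, so $\theta$ is injective.

The images of the basis of $\cA^r$ define elements of $N$. Hence $\varphi$ is the composite of $\theta$ with a morphism $\cA^r\to\cP$ defined on all of $U$. Put $\cP'=(\cP/\tor\cP)^\natural$. On $U\setminus Y$ the module $\cP$ is $d$-pure and has no $\hbar$-torsion, so $\cP\to\cP'$ is injective there. Also, $\cP'$ has no non-zero section supported in $Y$. It follows that, on $U$, the kernel of $\cA^r\to j_*\cQ$ equals the kernel of $\cA^r\to\cP'$, which is coherent. \qed

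\subsection{Proof of Theorem \ref{thm:main}}\label{ss:main}

\subsubsection{Modules killed by a power of $\hbar$}\label{sss:tors}
Assume $\hbar^k\cM=0$. We argue by induction on $k$, the case $k=1$ being Theorem \ref{thm:FGS}. Consider the exact sequence
\begin{equation}\label{eq:devissage}
0\to\tor_{k-1}\cM\to\cM\to\cG\to0,\qquad\cG\simeq\hbar^{k-1}\cM.
\end{equation}
The module $\tor_{k-1}\cM$ is $d$-normal, so $\cF=j_*\tor_{k-1}\cM$ is coherent by induction. By Proposition \ref{prop:hull}(v), $\cF\simeq\cF^\natural$. The $\cO_{X\setminus Y}$-module $\cG$ is $d$-pure, so $\cG\subset\cG^\natural$ and $\codim(\cG^\natural/\cG)\geq d+2$. By Theorem \ref{thm:FGS}, $j_*\cG^\natural$ is coherent.

Apply Lemma \ref{lem:unif}(ii) to $\cG^\natural/\cG$ with $p=d+2$. We get an ideal $\cJ$ with $\codim(\cO_X/\cJ)\geq d+2$ and a $(d+3)$-thin set $W\supset Y$ such that the coherent module $\cE=\cJ\cdot j_*\cG^\natural$ is contained in $\cG$ outside $W$. Pulling back \eqref{eq:devissage} gives a class $\xi\in\Ext^1_\cA(\cE|_{X\setminus W},\cF|_{X\setminus W})$. Since $\Rg_W\cF\in\Der^{\geq2}$, there is an exact sequence, functorial in $\cE$,
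\[
\Ext^1_\cA(\cE,\cF)\to\Ext^1_\cA(\cE|_{X\setminus W},\cF|_{X\setminus W})\to\Hom_\cA(\cE,\cH^2_W(\cF)).
\]
Let $\cE'$ be the kernel of the morphism $\cE\to\cH^2_W(\cF)$ attached to $\xi$. It equals $\cE$ outside $W$. It is coherent, because $\cH^2_W(\cF)$ embeds in a coherent module by Proposition \ref{prop:hull}(i).

The same exact sequence for $\cE'$ shows that $\xi$ is the restriction of an extension $0\to\cF\to\cP\to\cE'\to0$ defined on $X$. The module $\cP$ is coherent. Outside the $(d+2)$-thin set $W\cup\Supp(\cO_X/\cJ)$ we have $\cE'=\cG$, hence $\cP\simeq\cM$. By Corollary \ref{cor:thin}, $j_*\cM$ is coherent.

\subsubsection{Strict modules}\label{sss:strict}
Assume that $\cM$ is strict. With the notation \eqref{eq:hull}, we have $\cM\simeq\cH^0\cK$. Put $\cF_k=\cH^0\cK_k$ and $\cT=\cH^1\cK$. The module $\cF_k$ is $d$-normal and is killed by $\hbar^k$, so $j_*\cF_k$ is coherent by \ref{sss:tors}. There are exact sequences
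\[
0\to\cM/\hbar^k\cM\to\cF_k\to\tor_k\cT\to0,
\]
and $\cF_k\to\cF_1$ induces multiplication by $\hbar^{k-1}$ on the right-hand terms. The images $\cG_k$ of $\cF_k\to\cF_1$ therefore decrease, contain $\cM/\hbar\cM$, and satisfy
\[
\cG_k/(\cM/\hbar\cM)\simeq\hbar^{k-1}\tor_k\cT.
\]
Locally on $X\setminus Y$ these quotients vanish for large $k$. By Lemma \ref{lem:unif}(i) with $p=d+2$, there are an integer $k$ and a $(d+3)$-thin set $W\supset Y$ such that $\cG_k=\cM/\hbar\cM$ outside $W$. The image $\cG$ of $j_*\cF_k\to j_*\cF_1$ is thus a coherent $\cO_X$-module which equals $\cM/\hbar\cM$ outside $W$.

Let $i\colon X\setminus W\to X$ be the inclusion and set $\cC=\mathrm Ri_*(\Du\cM|_{X\setminus W})$. This complex is cohomologically complete by (A4), and
\[
\gr\cC\simeq\mathrm Ri_*i^{-1}\fRHom_{\cO_X}(\cG,\cO_X).
\]
By \eqref{eq:depth}, $\Rg_W\fRHom_{\cO_X}(\cG,\cO_X)\in\Der^{\geq d+3}$. Hence
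\[
\cH^q\gr\cC\simeq\fExt^q_{\cO_X}(\cG,\cO_X)\quad\text{for }q\leq d+1.
\]
Proposition \ref{prop:crit} shows that $\tau^{\leq d}\cC$ has bounded coherent cohomology. It restricts to $\cL$ on $X\setminus W$. So $\cH^0\Du(\tau^{\leq d}\cC)$ is a coherent module on $X$ which is isomorphic to $\cM$ outside $W$. By Corollary \ref{cor:thin}, $j_*\cM$ is coherent.

\subsubsection{The general case}
By Lemma \ref{lem:unif}(iii), there is $k$ with $\hbar^k\tor\cM=0$. Then $\tor\cM\cap\hbar^k\cM=0$. The morphism
\[
\cM\to\cN:=(\cM/\tor\cM)^\natural\oplus(\cM/\hbar^k\cM)^\natural
\]
is therefore injective outside a set of codimension $\geq d+1$, hence injective. By \ref{sss:tors} and \ref{sss:strict}, $j_*\cN$ is coherent. If $Z$ is an analytic subset of codimension $\geq d+2$ of an open subset of $X\setminus Y$, both outer terms of the exact sequence
\[
\cH^0_Z(\cN)\to\cH^0_Z(\cN/\cM)\to\cH^1_Z(\cM)
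\]
vanish. So $\cN/\cM$ is $(d+1)$-pure. Now $j_*\cM$ is the kernel of $j_*\cN\to j_*(\cN/\cM)$. It is coherent by Theorem \ref{thm:sub}, applied with $d+1$ in place of $d$. \qed

\begin{rem}
The bound $d+3$ cannot be lowered, even for $d$-reflexive modules. Let $\cF$ be the line bundle on $\C^2\setminus\{0\}$ with transition function $\exp(1/z_1z_2)$. It is not trivial, so it has no coherent extension: the bidual of an extension would be a line bundle on $\C^2$. Embed $\C^2$ in $\C^{d+2}$ and use the trivial star-product. Then $\cF[[\hbar]]$ is $d$-reflexive, and a coherent extension of it across $0$ would induce one of $\cF$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:loc}}

\subsubsection{Strict lattices}

\begin{lemma}\label{lem:locnormal}
\begin{enumerate}[\rm(i)]
\item If $\cN$ is a $d$-normal coherent $\cA$-module without $\hbar$-torsion, then $\cN^{loc}$ is $d$-normal.
\item Let $\cM$ be a $d$-normal coherent $\cA^{loc}$-module with a lattice $\cN$. Then $\cN^\natural$ is a strict lattice of $\cM$. It equals $\cN$ on any open set where $\cN$ is strict.
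\item A coherent $\cA^{loc}$-module $\cM$ with $\fExt^q(\cM,\cA^{loc})=0$ for $q>d$ is $d$-normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sheaf $\cN^{loc}=\bigcup_k\hbar^{-k}\cN$ is $d$-pure. Let $s$ be a section of it on $U\setminus Z$, where $\codim Z\geq d+2$. The supports of the coherent modules $(\cA\hbar^ks+\cN)/\cN$ decrease and have empty intersection. Apply Lemma \ref{lem:unif}(i) with $p=d+1$. Near any point of $U$, some $\hbar^ks$ is then a section of $\cN$ outside a $(d+2)$-thin set, so it extends. By $d$-purity, the resulting local extensions of $s$ agree with $s$ and with each other.

(ii) By Proposition \ref{prop:hull}, $\beta^{loc}\colon\cM\to(\cN^\natural)^{loc}$ is injective with cokernel of codimension $\geq d+2$. Both sides are $d$-normal, so it is an isomorphism. The other assertions follow from Proposition \ref{prop:hull}(iv), (v).

(iii) For a local lattice $\cN$, the cohomology of $\tau^{>d}\Du\cN$ is of $\hbar$-torsion. Hence $\cM\simeq(\cN^\natural)^{loc}$, and (i) applies.
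\end{proof}

If $\cN$ is a strict lattice of $\cM$, then $\cM/\cN=\bigcup_k\hbar^{-k}\cN/\cN$ is $d$-pure. Thus $\Supp((\cN'+\cN)/\cN)$ is large for any lattice $\cN'$. In particular, \emph{the set where two strict lattices differ is a large closed analytic set}.

\begin{lemma}\label{lem:codim2}
Let $\cM$ be a $d$-normal coherent $\cA^{loc}$-module on $X$ and let $Z$ be a closed analytic subset of codimension $\geq d+2$. Every strict lattice $\cN$ of $\cM|_{X\setminus Z}$ extends to a strict lattice of $\cM$.
\end{lemma}

\begin{proof}
Let $i\colon X\setminus Z\to X$ be the inclusion. We show that $i_*\cN\subset i_*i^{-1}\cM=\cM$ is a strict lattice. This is a local question, so let $\cN'$ be a strict lattice of $\cM$. The supports of $(\hbar^k\cN+\cN')/\cN'$ and $(\hbar^k\cN'+\cN)/\cN$ in $X\setminus Z$ are large. By Lemma \ref{lem:unif}(i) with $p=d$, we may assume that they are empty for large $k$. After multiplying $\cN'$ by a power of $\hbar$, we have $\hbar^m\cN'\subset\cN\subset\cN'$ on $X\setminus Z$ for some $m$.

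Then $i_*\cN$ is the kernel of $\cN'\to i_*(\cN'/\cN)$, which is coherent by Theorem \ref{thm:sub}. It contains $\hbar^m\cN'$ and is $d$-normal. Its reduction modulo $\hbar$ embeds in $i_*(\cN/\hbar\cN)$, so it is strict.
\end{proof}

\subsubsection{Lattices of good modules}

\begin{prop}\label{prop:good}
Let $Z\subset X$ be a closed analytic subset of codimension $\geq d+2$ and let $\cM$ be a good $d$-normal $\cA^{loc}$-module on $X\setminus Z$. For every relatively compact open subset $V$ of $X$, the module $\cM|_{V\setminus Z}$ has a strict lattice.
\end{prop}

\begin{proof}
By Lemma \ref{lem:locnormal}(ii), $\cM$ has a strict lattice near every compact subset of $X\setminus Z$. We may assume $Z\neq\emptyset$, so that $c:=d+2\leq d_X$.

\smallskip
\noindent(i) \emph{Charts.} For $x\in X$, choose a system of parameters $w_1,\dots,w_{d_X}$ of $\cO_{X,x}$ such that $w_1,\dots,w_c$ vanish on $Z$ near $x$. It defines a finite map from a small neighbourhood of $x$ onto a polydisc centred at $0$. After rescaling, this polydisc contains the closed unit polydisc. Let $U$ be the inverse image of the open unit polydisc. For $0\leq r<1$ and $i\leq c$, put
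\[
U^i(r)=U\cap\{|w_i|>r\},\qquad U(r)=U^1(r)\cup\dots\cup U^c(r).
\]
If $r>0$, then $U(r)$ is relatively compact in $X\setminus Z$. The set $U\setminus U(0)$ is analytic of codimension $d+2$.

We claim that a large closed analytic subset $T$ of $U^i(s)\cap U^{i'}(s')$ which misses $U(r)$ is empty. Choose $d$ indices $l\leq c$ different from $i$ and $i'$. The remaining functions $w_l$ map $U^i(s)\cap U^{i'}(s')$ onto a product $B\subset\C^{d_X-d}$ of discs and annuli. The $d$ omitted functions are bounded by $r$ on $T$, so $T\to B$ is proper, and therefore finite. Its image is an analytic subset of $B$ on which $|w_i|\leq r$. As $B$ is connected, $\dim T<d_X-d$. This proves the claim.

\smallskip
\noindent(ii) \emph{Let $0<r<1$ and let $\cN$ be a strict lattice defined near $\overline{U(r)}$. Then $\cN|_{U(r)}$ extends to a strict lattice on $U\setminus Z$.}

Fix $0<s<r$ and $i\leq c$, and take a lattice $\cN'$ near $\overline{U(s)}$. By compactness we may assume $\hbar^m\cN'\subset\cN\subset\cN'$ on $U(r)$. On $U(r)\cap U^i(s)$ consider the lattices $\cN_k=\cN'\cap\hbar^{-k}\cN$, so that $\cN_m=\cN'$ and $\cN_0=\cN$. We have $\hbar\cN_{k+1}\subset\cN_k\subset\cN_{k+1}$, and $\cN_{k+1}/\cN_k\subset\cM/\hbar^{-k}\cN$ is $d$-pure.

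The pair $U(r)\cap U^i(s)\subset U^i(s)$ is as in Remark \ref{rem:finite}, the coordinates of $P$ being the $w_l$ with $l\leq c$ and $l\neq i$. Suppose that $\cN_{k+1}$ has been extended to a lattice on $U^i(s)$. Then the $\cO_X$-submodule $\cN_k/\hbar\cN_{k+1}$ of $\cN_{k+1}/\hbar\cN_{k+1}$ extends to $U^i(s)$, and its inverse image is a lattice extending $\cN_k$. By descending induction and Lemma \ref{lem:locnormal}(ii), we get a strict lattice on $U^i(s)$ which equals $\cN$ on $U(r)\cap U^i(s)$.

By the claim in (i), the lattices obtained for the various $i$ and $s$ agree on overlaps. They glue to a strict lattice on $U(0)$, which extends to $U\setminus Z$ by Lemma \ref{lem:codim2}.

\smallskip
\noindent(iii) \emph{Gluing.} Cover $\overline V$ by finitely many open sets $V_\alpha$, each relatively compact in a chart $U_\alpha$ as in (i). In the manifold $U_\alpha\cap U_\beta$, apply Lemma \ref{lem:max} to the compact set $\overline{V_\alpha}\cap\overline{V_\beta}$ and to the complement of $U_\alpha(0)\cap U_\beta(0)$. Call $K'_{\alpha\beta}$ the resulting compact set. Choose $r>0$ so small that $K'_{\alpha\beta}\subset U_\alpha(r)\cap U_\beta(r)$ for all $\alpha,\beta$.

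Take a strict lattice near $\bigcup_\alpha\overline{U_\alpha(r)}$. By (ii), its restriction to $U_\alpha(r)$ extends to a strict lattice $\cN_\alpha$ on $U_\alpha\setminus Z$. The set where $\cN_\alpha$ and $\cN_\beta$ differ is large. By the Remmert--Stein theorem, its closure in $U_\alpha\cap U_\beta$ is a large analytic set. This closure misses $K'_{\alpha\beta}$, so it misses $V_\alpha\cap V_\beta$. Hence the lattices $\cN_\alpha|_{V_\alpha\setminus Z}$ glue.
\end{proof}

\subsubsection{End of the proof}
Let $\cM$ be as in Theorem \ref{thm:loc} and let $V$ be a relatively compact open subset of $X$. By Proposition \ref{prop:good}, $\cM$ has a strict lattice on $V\setminus Z$. By Lemma \ref{lem:codim2}, it extends to a strict lattice $\cN$ on $V\setminus Y$. By Theorem \ref{thm:main}, $j_*\cN$ is coherent on $V$. The module $(j_*\cN)^{loc}$ is $d$-normal by Lemma \ref{lem:locnormal}(i), and it restricts to $\cM$ on $V\setminus Y$. It is therefore equal to $(j_*\cM)|_V$. So $j_*\cM$ is coherent and has a lattice on $V$. \qed

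\subsection{Proof of Corollary \ref{cor:main}}
(i) For a $d$-reflexive module we have $\tau^{\leq d}\Du\cM=\fExt^d(\cM,\cA)[-d]$, so $\cM\simeq\cM^\natural$. Thus $\cM$ is $d$-normal, and Theorem \ref{thm:main} applies.

(ii) This follows from Lemma \ref{lem:locnormal}(iii) and Theorem \ref{thm:loc} with $Z=Y$.

(iii) Put $d=d_X/2$. A holonomic module satisfies $\fExt^q(\cM,\cA^{loc})=0$ for $q\neq d$ \cite[Lemma 7.2.2]{KS}, so it is $d$-normal. If the stated condition holds, $j_*\cM$ is coherent by Theorem \ref{thm:loc}. Its support is the closure of $\Supp\cM$, which is a union of irreducible components of $\Lambda$. So $j_*\cM$ is holonomic. Conversely, a coherent extension has a lattice near each point of $Y$, so the condition holds with $Z=Y\cap U$. Finally, $j_*$ preserves goodness by Theorem \ref{thm:loc}, and it is quasi-inverse to restriction by $d$-normality. \qed

\section{A holonomic module which does not extend}

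This section proves Theorem \ref{thm:counter}. We use a family of functions on a surface, parametrized by $\C^n$, whose critical set is finite for every non-zero parameter and is an elliptic curve for the zero parameter. We twist its formal Brieskorn lattice (cf.~\cite{B}) by a local system on the curve whose monodromy changes the $\hbar$-adic valuation.

\subsection{A family of functions}
Let $E$ be an elliptic curve and $L$ a line bundle of degree $n\geq3$ on $E$. Then $L$ is very ample and $V=H^0(E;L)$ has dimension $n$. Put $V'=V\setminus\{0\}$ and fix $a\in H^0(E;L^2)$ with simple zeros. Let $S$ be the total space of $L^{-1}$, so that sections of powers of $L$ are functions on $S$. For $x\in V'$ and $s\in S$, put $\phi(x,s)=a(s)+x(s)$. In terms of a local coordinate $z$ on $E$ and a fibre coordinate $t$,
\[
\phi=t^2a(z)+t\,x(z).
\]
Let $\Sigma\subset V'\times S$ be the complex subspace defined by $d_S\phi=0$, that is, by
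\begin{equation}\label{eq:crit}
2ta(z)+x(z)=0,\qquad t\,(ta'(z)+x'(z))=0.
\end{equation}
Let $q\colon\Sigma\to V'$ be the projection. Let $\Sigma^\circ$ be the open subset where the Hessian of $\phi$ along $S$ is non-degenerate. This is the set where $q$ is a local isomorphism of complex spaces.

\begin{lemma}\label{lem:sigma}
\begin{enumerate}[\rm(i)]
\item The space $\Sigma$ is a local complete intersection of dimension $n$, and $q$ is finite and flat.
\item The analytic set $\Sigma\setminus\Sigma^\circ$ has dimension $<n$.
\item Let $B\subset V$ be a ball centred at $0$. For every base point, the map $\pi_1(\Sigma^\circ\cap q^{-1}(B))\to\pi_1(E)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\Sigma$ we have $|t|(2|a|+|a'|)\leq|x|+|x'|$, and $a,a'$ have no common zero. So $q$ is proper. Fix $x\neq0$. The points of $q^{-1}(x)$ with $t=0$ are the zeros of $x$. At the other points, $t$ is determined by $z$, and $z$ is a zero of the section $2ax'-a'x$ of $L^3\otimes\Omega^1_E$. This section is not zero. Otherwise $x^2/a$ would be a non-zero constant, whereas $a$ has simple zeros. Hence $q$ is finite. As $\Sigma$ is defined by two equations in a manifold of dimension $n+2$, it is a local complete intersection of dimension $n$. It is thus Cohen--Macaulay, and $q$ is flat.

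(ii) As a set, $\Sigma$ is the union of $\Sigma_1=\Sigma\cap\{t=0\}$ and $\Sigma_2=\Sigma\cap\{t\neq0\}$. The set $\Sigma_1$ is the complement of the zero section in a vector bundle of rank $n-1$ over $E$. On it the Hessian determinant is $-x'(z)^2$, which does not vanish identically since $L$ is very ample. On $\Sigma_2$, the equations \eqref{eq:crit} prescribe a non-zero value for the $1$-jet of $x$ at $z$. So $\Sigma_2$ is smooth as a complex space, and is an affine bundle of rank $n-2$ over the complement of the zero section of $S$. Since $q$ has finite fibres, it is a local isomorphism at some point of $\Sigma_2$. Thus $\Sigma_i\setminus\Sigma^\circ$ is a proper analytic subset of the connected $n$-dimensional manifold $\Sigma_i$, for $i=1,2$.

(iii) Each $\Sigma_i\to E$ is a fibre bundle with connected fibres. By the proof of (ii), $\pi_1(\Sigma_i\cap\Sigma^\circ)\to\pi_1(E)$ is therefore onto. The set $\Sigma^\circ$ is stable under the action $\lambda\cdot(x,z,t)=(\lambda x,z,\lambda t)$ of $\C^*$. Let $p\in\Sigma^\circ\cap q^{-1}(B)$ and let $\gamma$ be a loop in $\Sigma^\circ$ based at $p$. For small $\lambda>0$, the loop $\lambda\gamma$ lies over $B$. Join it to $p$ by the path $\mu p$, $\lambda\leq\mu\leq1$. This gives a loop over $B$ with the same class in $\pi_1(E)$ as $\gamma$.
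\end{proof}

\subsection{The Brieskorn lattice}
Let $\eps$ be a formal variable and let $\Omega^\bullet$ denote the relative forms of $V'\times S\to V'$. Consider the complex
\[
\cC=(\Omega^\bullet[[\eps]],\ \eps\,d_S+d_S\phi\wedge),\qquad\text{and put}\quad\cP=\cH^2\cC.
\]
Let $x_1,\dots,x_n$ be linear coordinates on $V$. The operators $\theta_i=\eps\,\partial/\partial x_i+\partial\phi/\partial x_i$ commute with each other and with the differential of $\cC$. So they act on $\cP$, and $[\theta_i,f]=\eps\,\partial f/\partial x_i$ for $f\in\cO_{V'}[[\eps]]$.

\begin{lemma}\label{lem:bries}
The sheaf $\cP$ is supported on $\Sigma$, and $q_*\cP$ is locally free of finite positive rank over $\cO_{V'}[[\eps]]$. On $\Sigma^\circ$, the sheaf $\cP$ is locally free of rank one over $q^{-1}\cO_{V'}[[\eps]]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sigma}(i), the Koszul complex $\cC/\eps\cC$ is quasi-isomorphic to $\cJ[-2]$, where $\cJ=\Omega^2\otimes\cO_\Sigma$. We use the following fact, which is proved by successive approximation. A $\C[[\eps]]$-linear morphism between complexes whose terms have the form $C[[\eps]]$ is a quasi-isomorphism if it is one modulo $\eps$. Applied to sections over Stein open sets disjoint from $\Sigma$, it gives the assertion on the support.

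Let $p\in\Sigma$. Choose a product of balls $B\times D$ around $p$ such that $q_p\colon\Sigma\cap(B\times D)\to B$ is finite, $p$ is the only point of its fibre, and $q_{p*}\cJ$ is free. Lift a basis to sections $\omega_1,\dots,\omega_\mu$ of $\Omega^2$ on $B\times D$. Here $\mu\geq1$, and $\mu=1$ if $p\in\Sigma^\circ$. Each fibre of $q_p$ has a fundamental system of Stein neighbourhoods $B'\times D'$ containing $q_p^{-1}(B')$. For such a neighbourhood, the $\omega_i$ define a morphism
\[
\cO(B')[[\eps]]^\mu[-2]\to\Gamma(B'\times D';\cC).
\]
By Theorem B it is a quasi-isomorphism modulo $\eps$, hence a quasi-isomorphism. Passing to the limit, we get $q_{p*}\cP\simeq\cO_B[[\eps]]^\mu$. Finally, near a point $x\in V'$, the sheaf $q_*\cP$ is the direct sum of the $q_{p*}\cP$ for $p\in q^{-1}(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Choose a non-zero homomorphism $\chi\colon\pi_1(E)\to\Z$. Let $\cT$ be the inverse image on $\Sigma$ of the local system of one-dimensional $\C((\eps))$-vector spaces on $E$ with monodromy $\gamma\mapsto\eps^{\chi(\gamma)}$. Set
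\[
\cV=q_*(\cP\otimes_{\C[[\eps]]}\cT).
\]
Since $q$ is finite, $\cT$ is trivial over the inverse image of a small neighbourhood of any point of $V'$. So $\cV$, with its operators $\theta_i$, is locally isomorphic to $\cN[\eps^{-1}]$, where $\cN=q_*\cP$. A change of trivialization multiplies the local summands $(q_{p*}\cP)[\eps^{-1}]$ by non-zero elements of $\C((\eps))$.

\subsubsection{The DQ-module}
Let $X=T^*V$, with coordinates $(x;u)$ and star-product
\[
f\star g=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}(\partial_u^\alpha f)(\partial_x^\alpha g).
\]
The zero section $\sigma\colon V'\to X\setminus\{0\}$ is a closed embedding. Put $\hbar=\eps^2$, and let $f=\sum_k\hbar^kf_k\in\cA_X$ act on $\sigma_*\cN$ by
\[
f\cdot m=\sum_{k,\alpha}\frac{\eps^{2k+|\alpha|}}{\alpha!}\,(\partial_u^\alpha f_k)(x;0)\,\theta^\alpha m.
\]
The series converges $\eps$-adically. The element $u_i$ acts as $\eps\theta_i$, and $[\eps\theta_i,g]=\hbar\,\partial g/\partial x_i$ for a function $g$ of $x$. By the Leibniz rule, the formula therefore defines a structure of $\cA_X$-module.

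On $\sigma_*(\cN/\eps\cN)$, the algebra $\cA_X$ acts through $\cO_X/(u_1,\dots,u_n)$. This module is coherent by Lemma \ref{lem:bries}. Hence so are the modules $\sigma_*(\cN/\hbar^k\cN)$, and $\sigma_*\cN$ is coherent by (A2). The action commutes with changes of trivialization of $\cT$. It thus makes $\cM=\sigma_*\cV$ an $\cA_X^{loc}$-module on $X\setminus\{0\}$ which is locally isomorphic to $(\sigma_*\cN)^{loc}$. So $\cM$ is coherent with support $\sigma(V')$, and it is holonomic.

\subsubsection{There are no sections near the origin}
Let $B\subset V$ be a ball centred at $0$ and let $m\in\Gamma(B\setminus\{0\};\cV)$. We view $m$ as a section of $\cP\otimes\cT$ on $q^{-1}(B)$. Let $p\in\Sigma^\circ\cap q^{-1}(B)$, choose a generator $\tau$ of $\cT_p$, and write $m=m_0\otimes\tau$ near $p$. By Lemma \ref{lem:bries}, in a local basis of $\cP$ the section $m_0$ is a Laurent series in $\eps$ with holomorphic coefficients. Its order $\nu\in\Z\cup\{\infty\}$ does not depend on the basis, and it is locally constant by the identity theorem.

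Consequently $\nu$ does not change when $\tau$ is continued along a path in $\Sigma^\circ\cap q^{-1}(B)$. By Lemma \ref{lem:sigma}(iii), there is a loop along which $\tau$ becomes $\eps^k\tau$ with $k\neq0$. Then $\nu=\nu-k$, so $\nu=\infty$. Thus $m$ vanishes on $\Sigma^\circ\cap q^{-1}(B)$.

As a section of $\cV$, it therefore vanishes outside $q(\Sigma\setminus\Sigma^\circ)$, which is nowhere dense by Lemma \ref{lem:sigma}(ii). Since $\cV$ is locally free over $\cO_{V'}((\eps))$, we get $m=0$. This proves that $(j_*\cM)_0=0$.

A coherent extension of $\cM$ would be generated near $0$ by finitely many sections. These would vanish on a punctured neighbourhood of $0$, contradicting $\Supp\cM=\sigma(V')$. \qed

\begin{rem}
The sheaf $\cV$ is a locally free $\cO((\hbar))$-module of finite rank on $\C^n\setminus\{0\}$ with no coherent extension. So the goodness assumption in Theorem \ref{thm:loc} cannot be omitted for the trivial Poisson structure either.
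\end{rem}

\end{document}
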